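\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sL{\mathcal L}
\def\ee{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rcap}{cap}
\DeclareMathOperator{\Ncap}{Cap}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Boundary Harnack principle in $s$-John domains]{Boundary Harnack principle in $s$-John domains and in twisted H\"older domains of critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient integral test on a regularly varying gauge $\vp$ is obtained for the non-scale invariant boundary Harnack principle to hold in all $\vp$-John domains of $\R^d$, $d\ge2$. No condition is imposed on the complement of the domain. In particular, the principle holds in all $s$-John domains if and only if $s<\min\{2,(d+1)/(d-1)\}$. We also construct, in every dimension, a twisted H\"older domain of order $1/2$ in which the principle fails. This is the one order that the 1991 results of Bass and Burdzy do not decide. The same methods show that all $s$-John domains are intrinsically ultracontractive if and only if $s<\min\{3,d/(d-2)\}$.
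\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $D$ be a bounded domain in $\R^d$, $d\ge 2$, and let $\sL=\sum_{i,j}\partial_i(a_{ij}\partial_j)$, where the matrix $(a_{ij})$ is symmetric, measurable, bounded and uniformly positive definite on $\R^d$. Given an open set $V$, a positive $\sL$-harmonic function in $D$ is said to \emph{vanish on $V\cap\partial D$} if it tends to $0$ at each regular point of $V\cap\partial D$ and is bounded on $K'\cap D$ for each compact $K'\subset V$. The \emph{boundary Harnack principle} (BHP) holds for $\sL$ in $D$ if for each open $V$ and each compact $K\subset V$ there is a constant $C$ such that
\begin{equation}\label{e:BHP}
u(x)v(y)\le C\,u(y)v(x),\qquad x,y\in K\cap D,
\end{equation}
whenever $u$ and $v$ are positive $\sL$-harmonic functions in $D$ that vanish on $V\cap\partial D$. This is the global, or non-scale invariant, form of the principle.

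For the Laplacian in Lipschitz domains, the BHP goes back to Ancona \cite{An}, Dahlberg \cite{Da} and Wu \cite{Wu}. It holds there with scale invariant constants, as it does in non-tangentially accessible domains \cite{JK} and in uniform domains \cite{Ai1}. In domains with cusps, scale invariance is lost but \eqref{e:BHP} may survive. Using the box method of \cite{BB1}, Ba\~nuelos, Bass and Burdzy \cite{BBB} proved the BHP in domains bounded by H\"older graphs of any order. De Silva and Savin \cite{DS} gave an analytic proof. Aikawa \cite{Ai3,Ai5} treated weaker moduli of continuity and found a graph domain in which the BHP fails.

Once the graph structure is dropped, the order of the cusps matters. Bass and Burdzy \cite{BB2} introduced the twisted H\"older domains of order $\alpha\in(0,1]$. They proved that the BHP holds in all of them when $\alpha>1/2$, and fails in some of them when $\alpha<1/2$. Their positive result was extended to operators in non-divergence form with drift by Kim and Safonov \cite{KS}. For the parabolic counterpart of the BHP, intrinsic ultracontractivity \cite{DaS}, the corresponding critical order is $1/3$; see \cite{BB3} and also \cite{Ba}. Aikawa obtained sufficient conditions for the BHP in terms of the quasihyperbolic metric \cite{Ai2}, and sufficient conditions for both properties in terms of the capacitary width of the sublevel sets of the Green function \cite{Ai4}.

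To our knowledge, two questions have remained open. The first is whether the BHP holds in twisted H\"older domains of order exactly $1/2$. The second arises because the definition of these domains contains a capacity condition, in addition to a geometric one. The geometric condition says that every point can be reached through a twisted cusp of order $s=1/\alpha$. On its own it defines the $s$-John domains, which are familiar from the theory of Sobolev and Poincar\'e inequalities \cite{SS,HK}. For which $s$ does this condition alone imply the BHP? We answer both questions in this paper. The answer to the second depends on the dimension.

\subsection{Main results}

Write $\delta_D(x):=\dist(x,D^c)$. For a compact subset $F$ of an open set $U$, let $\rcap(F,U)$ be the infimum of $\int|\nabla f|^2$ over all $f\in C_c^\infty(U)$ with $f\ge1$ on $F$. It is extended to Borel sets in the usual way.

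\begin{defn}
\begin{enumerate}
\item[(i)] A \emph{gauge of index $s\ge1$} is a convex, strictly increasing function $\vp$ on $[0,\infty)$ with $\vp(0)=0$, $\vp(1)=1$ and $\lim_{t\to0}\vp(\lambda t)/\vp(t)=\lambda^s$ for all $\lambda>0$. We put
$$J(t):=t/\vp(t).$$
This function is non-increasing, and $J\ge1$ on $(0,1]$.
\item[(ii)] A bounded domain $D$ is \emph{$\vp$-John} if there are $o\in D$ and $c>0$ with the following property. For each $x\in D$ there is a curve $\gamma:[0,l]\to D$ from $x$ to $o$, parametrized by arc length, such that $\delta_D(\gamma(t))\ge c\,\vp(t)$ for $0\le t\le l$. When $\vp(t)=t^s$, $D$ is called \emph{$s$-John}.
\item[(iii)] $D$ satisfies the \emph{capacity density condition} (CDC) if there is $c>0$ such that $\rcap(\overline B(z,r)\setminus D,B(z,2r))\ge cr^{d-2}$ for all $z\in\partial D$ and $0<r\le1$.
\end{enumerate}
\end{defn}

For $R\ge1$ define
$$
\kappa_d(R):=\begin{cases}1,& d=2,\\ (1+\log R)^{1/2},& d=3,\\ R^{(d-3)/2},& d\ge4.\end{cases}
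$$
Our main theorem is the following integral test.

\begin{thm}\label{T1}
Let $d\ge2$ and let $\vp$ be a gauge. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The BHP holds for every $\sL$ in every $\vp$-John domain of $\R^d$.
\item[\rm(b)] The BHP holds for $\Delta$ in every $\vp$-John domain of $\R^d$.
\item[\rm(c)] The gauge satisfies
\begin{equation}\label{e:test}
\int_0^1 J(t)\,\kappa_d(J(t))\,dt<\infty .
\end{equation}
\end{enumerate}
\end{thm}

Taking $\vp(t)=t^s$ gives the following.

\begin{cor}\label{C1}
The BHP holds in every $s$-John domain of $\R^d$ if and only if
$$s<s_d:=\min\Big\{2,\frac{d+1}{d-1}\Big\}.$$
\end{cor}

Next we recall the class of domains introduced in \cite{BB2}.

\begin{defn}\label{D:TH}
A bounded domain $D$ is a \emph{twisted H\"older domain of order $\alpha\in(0,1]$} if there are $o\in D$, a continuous function $\psi:D\to(0,\infty)$ and positive constants $c_1,\dots,c_5$ such that:
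\begin{enumerate}
\item[(i)] $\psi\le c_1\delta_D^\alpha$ in $D$;
\item[(ii)] each $x\in D$ is joined to $o$ by a rectifiable arc in $D$ on which $\psi(y)\ge c_2(l(x,y)+\psi(x))$, where $l(x,y)$ is the length of the subarc from $x$ to $y$;
\item[(iii)] whenever $\psi(x)\le a\le c_5$, the ball $B=B(x,c_3a)$ satisfies
$$\rcap\big(B\setminus\{y\in D:\psi(y)\le a\},2B\big)\ge c_4\rcap(B,2B).$$
\end{enumerate}
\end{defn}

By (i) and (ii), such a domain is $(1/\alpha)$-John.

\begin{thm}\label{T2}
Let $d\ge2$.
\begin{enumerate}
\item[\rm(i)] There is a twisted H\"older domain of order $1/2$ in $\R^d$, satisfying the CDC, in which the BHP fails for $\Delta$.
\item[\rm(ii)] If only domains satisfying the CDC are considered, then Theorem \ref{T1} holds with \eqref{e:test} replaced by $\int_0^1J(t)\,dt<\infty$.
\end{enumerate}
\end{thm}

The positive statements above come from a criterion that makes sense in any bounded domain. Let $k_D(x,y):=\inf_\gamma\int_\gamma\delta_D^{-1}\,ds$ be the quasihyperbolic distance, where $\gamma$ runs over the curves joining $x$ to $y$ in $D$. Fix $o\in D$ and set
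$$
D_R:=\{y\in D:k_D(y,o)\le R\},\qquad \ee_D(R):=\sup_{x\in D}\dist(x,D_R).
$$
Here $\dist$ is the Euclidean distance, so $\ee_D$ measures how fast the quasihyperbolic balls fill $D$.

\begin{thm}\label{T3}
Let $D\subset\R^d$ be a bounded domain. Suppose that $\int_1^\infty\ee_D(R)\kappa_d(R)\,dR<\infty$, or that $D$ satisfies the CDC and $\int_1^\infty\ee_D(R)\,dR<\infty$. Then the BHP holds in $D$ for every $\sL$.
\end{thm}

Finally, let $p_D(t,x,y)$ be the Dirichlet heat kernel of $\Delta$ in $D$ and $\phi_D$ its ground state. The domain is \emph{intrinsically ultracontractive} (IU) if, for each $t>0$, the ratio $p_D(t,x,y)/(\phi_D(x)\phi_D(y))$ lies between two positive constants on $D\times D$.

\begin{thm}\label{T4}
Every $s$-John domain of $\R^d$ is IU if and only if $s<\min\{3,d/(d-2)\}$, where $d/(d-2)=\infty$ for $d=2$. Moreover, for each $d\ge2$ there is a twisted H\"older domain of order $1/3$ in $\R^d$ that is not IU.
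\end{thm}

\begin{remark}
\begin{enumerate}
\item[(i)] By Theorem \ref{T2}(i) and \cite{BB2}, the BHP holds in all twisted H\"older domains of order $\alpha$ exactly when $\alpha>1/2$. By Corollary \ref{C1}, the John condition alone gives this whole range when $d\le3$, and a strictly smaller range when $d\ge4$.
\item[(ii)] Suppose that $\vp(t)$ is comparable to $t^{s_d}\log^\beta(1/t)$ near $0$. Then \eqref{e:test} reads $\beta>1$ for $d=2$, $\beta>3/2$ for $d=3$, and $\beta>2/(d-1)$ for $d\ge4$. For $d=3$ the CDC lowers the threshold to $\beta>1$. So the thickness of the complement matters in dimension three as well, although this cannot be seen on the scale of powers.
\end{enumerate}
\end{remark}

\subsection{Idea of the proof}

A Harnack chain of $R$ balls that crosses a distance $r$ has capacity at least $c\,r^{d-2}\kappa_d(R)^{-2}$. Adding up many such chains shows that $D\setminus D_{R+1}$ has capacitary width at most $C\ee_D(R)\kappa_d(R)$. For the Laplacian, Theorem \ref{T3} could then be deduced from Aikawa's criterion \cite{Ai4}. We give instead a short direct proof that allows measurable coefficients. It is a version of the box method of \cite{BB1,BB2}, arranged as an iteration in the manner of \cite{DS}.

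The main work lies in the counterexamples. They contain a sequence of long channels, each attached to the rest of the domain only through very thin necks. The necks are just wide enough for the John condition. If it is harder for Brownian motion to cross one neck than to run along the channel, then a harmonic function with boundary data at one end of the channel is much larger at the other end than at $o$. A competition between wide and narrow passages also underlies the examples in \cite{BB2,Ai5}.

Two further devices make our examples optimal. First, the channel narrows gradually, so that each scale contributes one term of a divergent series to its length. Second, when $d\ge3$ the channel is made much wider than the distance between necks. Its interior points are served by a network of thin pipes that runs through it. As in the crushed ice problem \cite{RT}, the effect of the network is governed by its capacity per unit volume, and this produces the factor $\kappa_d$.

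The letters $c$ and $C$ denote positive constants whose values may change. We write $|x|_\infty=\max_i|x_i|$. A \emph{box} is a product of bounded intervals. For a segment $I$ parallel to a coordinate axis, $I^r$ denotes the open box of points whose $|\cdot|_\infty$-distance from $I$ is less than $r$. The first exit time from a set $U$ is $\tau_U$, and the first entrance time into a set $F$ is $\sigma_F$.

Theorem \ref{T3} is proved in Section \ref{S:2}. Section \ref{S:3} contains the estimates needed for the counterexamples. In Section \ref{S:4} we construct the domains and finish the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}.

\section{Boundary Harnack principle}\label{S:2}

In this section $D$ is a bounded domain with base point $o$. Quasihyperbolic geodesics exist and the sets $D_R$ are compact; see \cite{GO}. Hence $\ee_D(R)>0$, and $\ee_D(R)$ decreases to $0$ as $R\to\infty$. Integrating along a segment gives
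\begin{equation}\label{e:near}
k_D(x,y)\le1\qquad\hbox{if } |x-y|\le\delta_D(x)/2 .
\end{equation}
Fix $R_0\ge1$ with $\ee_D(R_0)\le\min\{1,\delta_D(o)/2\}$, and put
$$F_R:=D^c\cup D_{R+1}.$$
For $d\ge3$, the energy of a measure $\nu$ is $\iint|x-y|^{2-d}\nu(dx)\nu(dy)$. The Newtonian capacity $\Ncap(F)$ is the reciprocal of the least energy of a probability measure on $F$. It satisfies $\rcap(F,U)\ge c\Ncap(F)$ for all open $U\supset F$.

\begin{lem}\label{L:chain}
Let $R\ge R_0$, $r=\ee_D(R)$ and $z\in\R^d$. Then $F_R\cap\overline B(z,4r)$ contains a continuum of diameter at least $r$. If $d\ge3$, this set carries a probability measure of energy at most $C\kappa_d(R)^2r^{2-d}$, where $C=C(d)$.
\end{lem}

\begin{proof}
Both claims are clear if $F_R\cap\overline B(z,4r)$ contains a closed ball of radius $r$. This is so when $B(z,r)\cap D=\emptyset$. By \eqref{e:near}, it is also so when $|z-o|\le3r$.

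In the remaining case there is $x\in D\cap B(z,r)$, and $|x-o|>2r$. Choose $y\in D_R$ with $|x-y|\le r$, and a quasihyperbolic geodesic $\gamma$ from $y$ to $o$. It lies in $D_R$ and crosses the annulus $\{r<|\cdot-x|<2r\}$. This proves the first claim.

Let $d\ge3$ and $m=\lceil2R\rceil$. Divide the annulus into $m$ concentric open shells of width $r/m$. If $\delta_D<r/m$ on the part of $\gamma$ in a shell, then this part has quasihyperbolic length greater than $1$. There are at most $R\le m/2$ such shells. Among the other shells, keep those with even index or those with odd index, whichever are more numerous. We obtain points $z_1,\dots,z_n$ of $\gamma$ in the annulus, with $m/4\le n\le m$, such that
$$
\delta_D(z_i)\ge r/m,\qquad |z_i-z_l|\ge|i-l|\,r/m .
$$
The balls $\overline B(z_i,r/(2m))$ have disjoint interiors. By \eqref{e:near} they lie in $D_{R+1}\cap\overline B(z,4r)$. Take the average of the uniform distributions on their boundaries. By Newton's theorem its energy is at most
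$$
\frac Cn\Big(\frac mr\Big)^{d-2}\sum_{i=1}^m i^{2-d}\le C\kappa_d(R)^2r^{2-d}.
$$
This proves the second claim.
\end{proof}

Define $W(R):=14\,\ee_D(R)\kappa_d(R)$. When the CDC is assumed, define instead $W(R):=3\,\ee_D(R)$.

\begin{lem}\label{L:width}
There is $\eta\in(0,1)$ such that for all $R\ge R_0$ and $x\notin F_R$, with $W=W(R)$,
\begin{equation}\label{e:width}
\rcap\big(F_R\cap\overline B(x,W),B(x,2W)\big)\ge\eta\rcap\big(\overline B(x,W),B(x,2W)\big).
\end{equation}
\end{lem}

\begin{proof}
Put $r=\ee_D(R)$ and $\kappa=\kappa_d(R)$. Since $x\notin D_{R+1}$ and $\dist(x,D_R)\le r$, \eqref{e:near} gives $\delta_D(x)\le2r$. This proves \eqref{e:width} when the CDC is assumed. For $d=2$, \eqref{e:width} follows from the first claim of Lemma \ref{L:chain}, because a planar continuum of diameter at least $r$ has capacity at least $c$ relative to any disc of radius $28r$ containing it.

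Let $d\ge3$. Consider the points $z=x+10rv$ with $v\in\Z^d$ and $|v|\le\kappa$. Their number $n$ is at least $c\kappa^d$. The balls $\overline B(z,4r)$ lie in $\overline B(x,W)$, and the balls belonging to $v\ne v'$ are at distance at least $2r|v-v'|$. The average of the $n$ measures given by Lemma \ref{L:chain} therefore has energy at most
$$
\frac Cn\,r^{2-d}\Big(\kappa^2+\sum_{0<|v|\le2\kappa}|v|^{2-d}\Big)\le C(r\kappa)^{2-d}.
$$
Hence $\Ncap(F_R\cap\overline B(x,W))\ge cW^{d-2}$, which gives \eqref{e:width}.
\end{proof}

Apply Moser's Harnack inequality along quasihyperbolic geodesics. It gives a constant $\mu>0$ such that every positive $\sL$-harmonic function $u$ in $D$ satisfies
\begin{equation}\label{e:H}
e^{-\mu2^n}\le u/u(o)\le e^{\mu2^n}\qquad\hbox{on }D_{2^n+1},\quad n\ge0.
\end{equation}

\begin{lem}\label{L:decay}
There is $b>0$ with the following property. Let $2^n\ge R_0$, $r_n:=b\,2^nW(2^n)$, $x\in D$, $B=B(x,r_n)$ and $M\ge0$. Suppose that $f$ is $\sL$-harmonic in $D$, that $f\le M$ on $D\cap\overline B$, that $f\le0$ on $D_{2^n+1}\cap\overline B$, and that $\limsup f\le0$ at every regular point of $\partial D\cap\overline B$. Then $f(x)\le Me^{-2\mu2^n}$.
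\end{lem}

\begin{proof}
Let $X$ be the diffusion generated by $\sL$. Put $F=F_{2^n}$ and $W=W(2^n)$. We may assume that $x\notin F$. The capacities of $\sL$ and $\Delta$ are comparable, and the Green function of $\sL$ in $B(y,2W)$ with pole $y$ is at least $cW^{2-d}$ on $\overline B(y,W)$; see \cite{LSW}. So \eqref{e:width} gives $\P_y(\sigma_F<\tau_{B(y,2W)})\ge c_0$ for all $y\notin F$, with $c_0\in(0,1)$ independent of $n$. Choose an even integer $b$ with $(1-c_0)^{b/2}\le e^{-2\mu}$. Using the strong Markov property $b2^{n-1}$ times, we get
$$
\P_x(\tau_B<\sigma_F)\le e^{-2\mu2^n}.
$$

Let $U=B\setminus F$, and let $\tau_i$ be the exit times from an exhaustion of $U$ by relatively compact open sets. Then $f(x)\le\E_xf^+(X_{\tau_i})$. Irregular boundary points form a polar set, so $f^+(X_{\tau_i})\to0$ almost surely on $\{\sigma_F\le\tau_B\}$. Since $f^+\le M$ in $U$, the lemma follows by letting $i\to\infty$.
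\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $\ee_D$ is non-increasing and $\kappa_d(2R)\le C\kappa_d(R)$. So either hypothesis gives $\sum_nr_n<\infty$. Let $K\subset V$ be as in \eqref{e:BHP}, and put
$$h_n:=\sum_{i\ge n}r_i,\qquad K(h):=\{x\in D:\dist(x,K)\le h\}.$$
Fix $m$ with $2^m\ge R_0$ and $2h_m<\dist(K,V^c)$. Let $u$ and $v$ be as in \eqref{e:BHP}, normalized by $u(o)=v(o)=1$.

We first bound $u$. For $n\ge m$ let $M_n$ be the supremum of $u$ over $K(2h_m-h_n)$. This sequence is bounded. Lemma \ref{L:decay} applied to $u-e^{\mu2^n}$, together with \eqref{e:H}, gives
$$M_n\le e^{\mu2^n}+e^{-2\mu2^n}M_{n+1}.$$
Iterating this inequality, we obtain
\begin{equation}\label{e:Carl}
u\le M:=\sum_{n\ge m}e^{\mu2^n-2\mu(2^n-2^m)}<\infty\qquad\hbox{on }K(h_m).
\end{equation}
The constant $M$ does not depend on $u$.

Next put $\theta_n=Me^{-2\mu(2^n-2^m)}$, $\lambda_m=0$ and $\lambda_{n+1}=\lambda_n+\theta_ne^{\mu2^n}$. We claim that
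\begin{equation}\label{e:ind}
u\le\lambda_nv+\theta_n\qquad\hbox{on }K(h_n),\quad n\ge m.
\end{equation}
For $n=m$ this is \eqref{e:Carl}. Suppose it holds for $n$, and let $f=u-\lambda_{n+1}v$. Then $f\le\theta_n(1-e^{\mu2^n}v)$ on $K(h_n)$. So $f\le\theta_n$ on this set, and $f\le0$ on $K(h_n)\cap D_{2^n+1}$ by \eqref{e:H}. Lemma \ref{L:decay} gives $f\le\theta_ne^{-2\mu2^n}=\theta_{n+1}$ on $K(h_{n+1})$. This proves \eqref{e:ind}.

As $n\to\infty$ we have $\theta_n\to0$ and $\lambda_n\to M^2$. Hence $u\le M^2v$ on $K\cap D$. Exchanging $u$ and $v$ gives \eqref{e:BHP} with $C=M^4$.
\end{proof}

\begin{cor}\label{C:suff}
Let $D$ be $\vp$-John. If \eqref{e:test} holds, or if $D$ satisfies the CDC and $\int_0^1J(t)\,dt<\infty$, then $D$ satisfies the hypothesis of Theorem \ref{T3}.
\end{cor}

\begin{proof}
If $\vp$ has index $1$, then $D$ is $s$-John for every $s>1$, and we may replace $\vp$ by $t^s$ with $1<s<s_d$. So assume that the index exceeds $1$. As $D$ is bounded, the John curves have length at most some $l_0\ge1$.

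Let $0<t\le1$, and let $\gamma$ be the John curve of a point $x$. If its length is at most $t$, then $|x-o|\le t$. Otherwise $|x-\gamma(t)|\le t$, and Karamata's theorem \cite{BGT} gives
$$k_D(\gamma(t),o)\le C\int_t^{l_0}\frac{d\tau}{\vp(\tau)}\le C_1J(t)$$
for some $C_1\ge1$. Therefore
\begin{equation}\label{e:eps}
\ee_D(C_1J(t))\le t,\qquad 0<t\le1 .
\end{equation}
Split the integral of $\ee_D\kappa_d$ at the points $C_1J(4^{-k})$, and use $J(t/4)\le CJ(t)$. This gives
$$
\int_{C_1}^\infty\ee_D(R)\kappa_d(R)\,dR\le C\sum_{k\ge0}4^{-k}J(4^{-k})\kappa_d(J(4^{-k}))\le C\int_0^1J(t)\kappa_d(J(t))\,dt .
$$
The same computation applies with $1$ in place of $\kappa_d$.
\end{proof}

\section{Estimates in necks and perforated sets}\label{S:3}

From now on $\sL=\Delta$, and $X$ is the Brownian motion generated by $\Delta$.

A \emph{neck} of $D$ with radius $\rho$ and \emph{aspect} $L\ge2$ is a set $T\subset D$ which, in suitable orthonormal coordinates $(\xi,y)$, equals $(-L\rho,L\rho)\times(-\rho,\rho)^{d-1}$, and whose lateral boundary $\{|\xi|<L\rho,\ |y|_\infty=\rho\}$ lies in $D^c$. The points of the lateral boundary are then regular for $D$. We call $T\cap\{\xi=0\}$ the \emph{middle section} and $T\cap\{\xi>0\}$ the \emph{outer half}. The point $p_T:=((1-L)\rho,0)$ is the \emph{inner point}. The aspect of $T$ is also written $L_T$.

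\begin{lem}\label{L:neck}
Let $u$ be positive and harmonic in a neck $T$ and tend to $0$ on its lateral boundary. Put $M(\xi)=\sup_yu(\xi\rho,y)$. There is $C_0=C_0(d)$ such that
\begin{equation}\label{e:neck}
M(0)\le C_0e^{-L}\max\{M(1-L),M(L-1)\},\qquad M(1-L)\le C_0u(p_T).
\end{equation}
\end{lem}

\begin{proof}
We may take $\rho=1$. The function $\cosh(\sqrt{d-1}\,\xi)\prod_i\cos y_i$ is harmonic, and positive on $\overline T$. It is at most $1$ for $\xi=0$ and at least $ce^L$ for $|\xi|=L-1$. So the first inequality follows from the maximum principle.

The cube $(-L,2-L)\times(-1,1)^{d-1}$ is a $1$-John domain. The second inequality is \eqref{e:Carl} for this cube, with base point $p_T$, with $V=\{-L<\xi<2-L\}$, and with $K$ the closed cross-section through $p_T$.
\end{proof}

\begin{defn}\label{D:ch}
A \emph{channel} of $D$ is an open set $P\subset D$, together with finitely many necks and an \emph{end point} $\zeta\in\partial D$, such that:
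\begin{enumerate}
\item[(i)] $D\cap\partial P$ is the union of the middle sections of the necks, and the outer halves of the necks do not meet $P$;
\item[(ii)] neither $P$ nor any of the necks meets $B(o,\delta_D(o)/2)$;
\item[(iii)] every small ball $B$ centered at $\zeta$ is disjoint from the necks, and $B\cap D$ is a half-ball contained in $P$.
\end{enumerate}
\end{defn}

We write $\lambda_1(P)$ for the first Dirichlet eigenvalue of $-\Delta$ in $P$.

\begin{prp}\label{P:fail}
Let $D$ be a bounded domain, let $K=\overline D\cap\{x_1\le1/2\}$, and suppose that $o\in K$. Let $P_n$, $n\ge1$, be channels of $D$ with end points in $\{x_1\ge1\}$. Let $\ell_n$ be the least aspect of a neck of $P_n$, and assume that $\ell_n\to\infty$.
\begin{enumerate}
\item[\rm(i)] Suppose that every neck $T$ of every $P_n$ satisfies
\begin{equation}\label{e:prop}
\sup_{K\cap D}u\ge e^{-L_T/2}u(p_T)\quad\hbox{for all positive harmonic functions $u$ in }D.
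\end{equation}
Then the BHP fails for $\Delta$ in $D$.
\item[\rm(ii)] Suppose that $\lambda_1(P_n)\le C\ell_n$ for all $n$. Then $D$ is not IU.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Let $B_n$ be a ball of radius less than $1/4$ around the end point $\zeta_n$, as in Definition \ref{D:ch}(iii). Take $f_n\in C_c(B_n)$ with $0\le f_n\le1=f_n(\zeta_n)$, and put $u_n(x)=\E_xf_n(X_{\tau_D})$. This function is positive, bounded and harmonic in $D$. It tends to $0$ at all regular boundary points outside $B_n$. In particular it vanishes on $V\cap\partial D$, where $V=\{x_1<3/4\}$.

Choose a neck $T$ of $P_n$ for which the supremum $M(0)$ of $u_n$ over the middle section is largest. The boundary of $D\setminus\overline P_n$ consists of points of middle sections and points of $\partial D\setminus B_n$. By the maximum principle, $u_n\le M(0)$ on $D\setminus P_n$. In particular,
$$u_n(o)\le M(0),\qquad M(L_T-1)\le M(0).$$
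For large $n$ we have $C_0e^{-L_T}<1$, so the maximum in \eqref{e:neck} must be $M(1-L_T)$. Thus $u_n(o)\le C_0^2e^{-L_T}u_n(p_T)$. By \eqref{e:prop},
$$
\sup_{K\cap D}u_n\ge C_0^{-2}e^{\ell_n/2}u_n(o).
$$
If the BHP held, then \eqref{e:BHP} for the pair $u_n,u_1$ would give $u_n\le Cu_n(o)/u_1(o)$ on $K\cap D$, with $C$ independent of $n$. This is a contradiction.

(ii) Let $g$ be the Green function of $D$ with pole $o$. It is bounded outside $B(o,\delta_D(o)/2)$. By \eqref{e:neck}, $g\le Ce^{-\ell_n}$ on the middle sections of the necks of $P_n$. By the maximum principle the same bound holds in $P_n$.

Suppose that $D$ is IU. The lower bound for $p_D(1,\cdot,\cdot)$ and the semigroup property give $p_D(t,x,o)\ge c\,\phi_D(x)$ for $1\le t\le2$. Hence $\phi_D\le Cg$. For each $t>0$, the upper bound for $p_D(t,\cdot,\cdot)$ now gives
$$
e^{-Ct\ell_n}\le e^{-t\lambda_1(P_n)}\le\int_{P_n}p_{P_n}(t,x,x)\,dx\le\int_{P_n}p_D(t,x,x)\,dx\le C_te^{-2\ell_n}.
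$$
For small fixed $t$ this is false when $n$ is large.
\end{proof}

The next lemma is a Harnack inequality in measure. Results of this type are due to Aikawa \cite{Ai3} and to De Silva and Savin \cite[Lemma 2.1]{DS}, and we adapt the argument of the latter. The phrase ``on half of $U_1$'' means on a subset of $U_1$ of measure at least $|U_1|/2$.

\begin{lem}\label{L:half}
Let $d\ge3$, let $U$ be a bounded domain and let $U_1,U_2\subset U$ be open cubes. There are $\eta_0,c_0>0$, depending only on the similarity class of $(U,U_1,U_2)$, with the following property. Let $F$ be compact with $\Ncap(F)\le\eta_0(\diam U)^{d-2}$, and let $u:U\setminus F\to[0,\infty)$ be harmonic. If $u\ge\lambda$ on half of $U_1$, then $u\ge c_0\lambda$ on half of $U_2$.
\end{lem}

\begin{proof}
We may take $\diam U=1$. Let $U_i'$ be the closed cube concentric with $U_i$ of volume $\frac9{10}|U_i|$. Choose a compact set $A\subset U_1'\setminus F$ with $|A|\ge|U_1|/4$ on which $u\ge\lambda$. The Green function $G_U$ is bounded below on $U_2'\times U_1'$, and
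$$
\int_AG_U(y,z)\,dz\le\P_y(\sigma_A<\tau_U)\,\sup_x\E_x\tau_U .
$$
So there is $c_0>0$ with $\P_y(\sigma_A<\tau_U)\ge2c_0$ for all $y\in U_2'$.

For almost every $y$, the probability $\P_y(\sigma_F<\infty)$ equals the Newtonian potential of a measure of mass $\Ncap(F)$. Its integral over $U_2$ is therefore at most $C\eta_0$. If $\eta_0$ is small, it follows that $\P_y(\sigma_F<\infty)\le c_0$ outside a subset of $U_2$ of measure at most $|U_2|/4$. At the remaining points $y\in U_2'$, optional stopping gives
$$u(y)\ge\lambda\,\P_y(\sigma_A<\tau_U\wedge\sigma_F)\ge c_0\lambda .$$
These points fill at least half of $U_2$.
\end{proof}

The last lemma will be used to verify the John condition.

\begin{lem}\label{L:conv}
Let $U_1,\dots,U_m$ be convex subsets of an open set $D$, and let $x\in U_1$. Put $U_{m+1}=U_m$. Suppose that for each $i\le m$ the set $U_i\cap U_{i+1}$ contains a ball $B(z_i,r_i)$ with
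$$r_i\ge c\,\vp(\diam U_1+\dots+\diam U_i).$$
Then the polygonal curve $\gamma$ through $x,z_1,\dots,z_m$, parametrized by arc length, satisfies $\delta_D(\gamma(t))\ge c\,\vp(t)$.
\end{lem}

\begin{proof}
Put $z_0=x$ and $r_0=0$. As $U_i$ is convex, $\delta_D$ is bounded below on $[z_{i-1},z_i]$ by the linear interpolation of $r_{i-1}$ and $r_i$. This linear function is at least $c\,\vp(t)$ at both ends of the segment. Since $\vp$ is convex, the same holds on the whole segment.
\end{proof}

\section{Examples}\label{S:4}

In both constructions, $\vp$ is a gauge of index $s>1$. Put $t_k:=4^{-k}$ and $j_k:=J(t_k)$. Let $\rho_k$ be the integer power of $4$ with $\vp(t_k)/4<\rho_k\le\vp(t_k)$. The sequence $j_k$ is non-decreasing, and $j_{k+1}/j_k\to4^{s-1}>1$. Hence
\begin{equation}\label{e:seq}
j_k\le t_k/\rho_k<4j_k,\qquad c\rho_k\le\rho_{k+1}\le\rho_k,\qquad\sum_{i=0}^kj_i\le Cj_k .
\end{equation}
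Also, for each $C$ there is $c>0$ such that $\rho_k\ge c\,\vp(Ct_k)$ for all $k\ge0$. Fix $k_0$ with $j_{k_0}\ge100$, and put
$$n_k:=\lfloor\theta j_k\rfloor ,$$
where $\theta\in(0,1)$ will be chosen small. Each construction also involves integers $k_0<a_1<a_2<\cdots$. The first of them is chosen after $\theta$, and so large that $n_{a_1}\ge1$. The constants $c,C$ below do not depend on $\theta$ or on the $a_n$.

\subsection{Domains with thick complement}

\begin{prp}\label{P:A}
Let $d\ge2$ and suppose that $\int_0^1J(t)\,dt=\infty$. Then there is a $\vp$-John domain $D\subset\R^d$, satisfying the CDC, in which the BHP fails for $\Delta$. If $\vp(t)=t^s$, then $D$ is a twisted H\"older domain of order $1/s$. If $\vp(t)=t^3$, then $D$ is not IU.
\end{prp}

The domain is a neighborhood of a graph in the plane $\R^2\times\{0\}\subset\R^d$. We call $x_2$ the height. The vertices are the points $(mt_{k+1},t_k)$ with $k\ge k_0$ and $0\le m\le4^{k+1}$. The edges of \emph{level} $k$ are
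\begin{itemize}
\item the horizontal segments, of length $t_k/4$, between consecutive vertices at height $t_k$;
\item for $k>k_0$, the vertical segments $\{mt_k\}\times[t_k,t_{k-1}]$, $0\le m\le4^k$.
\end{itemize}
Each vertex is the upper end of a vertical edge. Two disjoint edges, the smaller of whose levels is $k$, are at $|\cdot|_\infty$-distance at least $t_k/4$. Let $o=(0,t_{k_0})$.

The \emph{staircase} $\Gamma_n$ is the following path in the graph. It starts at $(0,t_{a_n})$. At height $t_k$ it runs a distance $n_kt_k$ to the right, and then descends to height $t_{k+1}$. It stops as soon as $x_1=1$. This happens after finitely many steps, because $\int_0^1J(t)\,dt=\infty$ implies $\sum_kn_kt_k=\infty$. We choose $a_{n+1}$ so that $\Gamma_{n+1}$ starts below the last height of $\Gamma_n$. Then the staircases are disjoint.

For an edge $I$ of level $k$, put $r(I)=t_k/32$ if $I$ belongs to a staircase, and $r(I)=\rho_k$ otherwise. We call $I^{r(I)}$ the box of $I$, and define
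$$D:=\bigcup_II^{r(I)} .$$
The boxes of two disjoint edges, the smaller of whose levels is $k$, are at distance at least $t_k/8$.

\begin{lem}\label{L:A1}
$D$ is a $\vp$-John domain. For $z\in\partial D$ and $0<r\le1$, the set $B(z,r)\setminus D$ contains a ball of radius $cr$. In particular, $D$ satisfies the CDC. If $\vp(t)=t^s$, then $D$ is a twisted H\"older domain of order $1/s$.
\end{lem}

\begin{proof}
Let $x$ lie in the box of an edge $I$ of level $k$. Join $x$ by a segment to the nearest point $x'$ of $I$. Then follow the graph to $o$, moving upward whenever possible and to the left otherwise. The open cube with center $x'$ and side $2r(I)$ contains $x$ and lies in $D$. So $\delta_D(y)\ge c|x-y|$ for $y\in[x,x']$. Since $\delta_D$ is Lipschitz, this gives the first of the inequalities
\begin{equation}\label{e:A1}
\delta_D(y)\ge c\big(|x-y|+\delta_D(x)\big),\qquad y_2\ge c\big(|x-y|+x_2\big),\qquad y\in[x,x'].
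\end{equation}
The second holds because heights in the box are comparable to $t_k$. Any later point $y$ of the curve lies on an edge of some level $i\le k$, and then
\begin{equation}\label{e:A2}
\delta_D(y)\ge\rho_i,\qquad y_2\ge t_i,\qquad l(x,y)+x_2\le Ct_i .
\end{equation}
By \eqref{e:A1} and \eqref{e:A2}, $D$ is $\vp$-John.

Let $z\in\partial D$. If $r\ge2z_2$, the required ball can be found in $\{x_2<0\}$. Otherwise $z$ lies in the closed box of an edge $I$ of some level $k$, and $r\le Ct_k$. Let $p$ be an end of $I$ nearest to $z$. For small $c$, the ball $B(z,ct_k)$ meets only boxes of edges ending at $p$. Each of these boxes contains $p$ but not $z$. So none of them meets an orthant with apex $z$ that points away from $p$ in every coordinate. This orthant provides the required ball.

Now let $\vp(t)=t^s$, and put $\psi(x)=\min\{x_2,\delta_D(x)^{1/s}\}$. Condition (i) of Definition \ref{D:TH} is clear. Condition (ii) follows from \eqref{e:A1} and \eqref{e:A2}, after removing any loop from the curve. If $\psi(x)\le a\le1$, then $\delta_D(x)\le a$, because $\delta_D(x)\le x_2$. So $B(x,2a)\setminus D$ contains a ball of radius $ca$, which gives (iii).
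\end{proof}

\begin{proof}[Proof of Proposition \ref{P:A}]
In view of Lemma \ref{L:A1}, it remains to check the assumptions of Proposition \ref{P:fail}.

Let $p$ be a vertex of $\Gamma_n$ at height $t_k$. Then $p$ is an end of a horizontal edge of $\Gamma_n$, whose box contains the cube $\{|x-p|_\infty<t_k/32\}$. Let $I$ be an edge at $p$ that is not in $\Gamma_n$. Its other end is not on $\Gamma_n$, its length is at least $t_k/4$, and $r(I)\in\{\rho_k,\rho_{k+1}\}$. Let $\xi$ be the coordinate along $I$, measured from $p$, and put
$$T=I^{r(I)}\cap\{t_k/32<\xi<t_k/8\}.$$
The boxes of the other edges at $p$ lie in $\{\xi<t_k/32\}$. The boxes of the other edges at the far end of $I$ lie in $\{\xi>t_k/8\}$. All remaining boxes are at positive distance from $T$. Hence $T$ is a neck, with inner point at $\xi=t_k/32+r(I)$, and
$$L_T=\frac{3t_k}{64\,r(I)}\ge\frac{j_k}{32}.$$

Let $P_n$ consist of the boxes of the edges of $\Gamma_n$ and, for each pair $(p,I)$ as above, the part of the box of $I$ that precedes the middle section of $T$. By the previous paragraph, $P_n$ is a channel. As its end point we take the center of the right-hand face of the last box of $\Gamma_n$. We have $\ell_n\ge j_{a_n}/32\to\infty$.

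We now prove \eqref{e:prop}. On the segment from $p_T$ to $p$ we have $\delta_D\ge\max\{r(I),t_k/32-\xi\}$. So $k_D(p_T,p)\le C\log j_k$. The edges of level $i$ in $\Gamma_n$ have total length at most $(n_i+3)t_i\le4\theta j_it_i$, and $\delta_D\ge t_i/32$ on them. By \eqref{e:seq}, the starting point $y_n\in K\cap D$ of $\Gamma_n$ satisfies $k_D(p,y_n)\le C\theta j_k$. The Harnack inequality gives, for every positive harmonic function $u$ in $D$,
$$
u(y_n)\ge\exp(-C\log j_k-C\theta j_k)\,u(p_T).
$$
Choose $\theta$ small and then $a_1$ large, so that $C\log j_k+C\theta j_k\le j_k/64$ for all $k\ge a_1$. Then \eqref{e:prop} holds, and the BHP fails.

Finally, $P_n$ contains a cube of side $t_{a_n}/16$. If $\vp(t)=t^3$, this gives $\lambda_1(P_n)\le Ct_{a_n}^{-2}=Cj_{a_n}\le C\ell_n$. So $D$ is not IU.
\end{proof}

\subsection{Channels pierced by a network of thin pipes}

\begin{prp}\label{P:B}
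Let $d\ge3$ and $(s-1)(d-3)<2$. Suppose that the integral in \eqref{e:test} diverges. Then there is a $\vp$-John domain $D\subset\R^d$ in which the BHP fails for $\Delta$. If $d\ge4$ and $\vp(t)=t^{d/(d-2)}$, then $D$ is not IU.
\end{prp}

We prepare the construction with two lemmas on cubic grids. Put $w_k:=t_k\kappa_d(j_k)$. Then $w_{k+1}\ge w_k/4$, and
$$w_{k+1}/w_k\to4^{-1+(s-1)(d-3)/2}<1.$$
In particular $\sum_{i=0}^kw_i^{-2}\le Cw_k^{-2}$. The divergence of the integral in \eqref{e:test} means that $\sum_kj_kw_k=\infty$.

An \emph{$i$-cell} is a closed cube $t_i(v+[0,1]^d)$ with $v\in\Z^d$, and an \emph{$i$-edge} is a one-dimensional edge of an $i$-cell. For an $i$-cell $S$, let $S^*$ be the open concentric cube with half the side length, and let $\widehat S$ be the $(i-1)$-cell containing $S$. For $i\ge k_0$, let $N_i$ be the union of the closures of $I^{\rho_i}$ over all $i$-edges $I$. Thus $x\in N_i$ if and only if at most one coordinate of $x$ is farther than $\rho_i$ from $t_i\Z$.

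\begin{lem}\label{L:cap}
If $k_0\le i\le k$ and $S$ is an $i$-cell, then
$$\Ncap\big(S\cap(N_i\cup\dots\cup N_k)\big)\le Ct_i^d\,w_k^{-2}.$$
\end{lem}

\begin{proof}
Let $I$ be an $l$-edge. On the closure of $I^{\rho_l}$, the Newtonian potential of the uniform probability measure on $I$ is at least
$$\frac c{t_l}\int_0^{t_l/2}(\rho_l+\xi)^{2-d}\,d\xi\ge c\,t_l^{2-d}\kappa_d(j_l)^2 .$$
So this closed box has capacity at most $Ct_l^{d-2}\kappa_d(j_l)^{-2}=Ct_l^dw_l^{-2}$. For $l\ge i$, at most $C(t_i/t_l)^d$ such boxes meet $S$. The lemma follows from the subadditivity of capacity, on summing over $i\le l\le k$.
\end{proof}

\begin{lem}\label{L:hull}
Let $k_0\le l\le i$, let $S$ be an $i$-cell, and let $U\subset S$ be a non-empty box, possibly a single point, that is disjoint from $N_l$. Then the smallest box containing $U\cup S^*$ is disjoint from $N_l$.
\end{lem}

\begin{proof}
Let $A$ be one of the closed boxes that make up $N_l$. Denote projections onto the $m$-th axis by a subscript $m$. Since $A\cap U=\emptyset$, there is $m$ with $A_m\cap U_m=\emptyset$. In particular $A_m$ does not contain $S_m$. We have $A_m=[a-\rho_l,b+\rho_l]$ with $a\le b$ in $t_i\Z$.

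As $\rho_l$ is a power of $4$, either $\rho_l\in t_i\Z$ or $\rho_l\le t_i/4$. In the first case $A_m\cap S_m$ is empty or an end point of $S_m$. In the second case it is empty or an interval of length at most $t_i/4$ at one end of $S_m$. In both cases $S_m\setminus A_m$ is an interval that contains $U_m$ and $S_m^*$. So the smallest box containing $U\cup S^*$ misses $A$.
\end{proof}

We now construct the domain. Let $\beta\in(0,1)$ be a small constant, depending only on $d$ and $\vp$, to be fixed below. Let $q(k)$ be the least integer with $t_{q(k)}\le\beta w_k$. Note that $w_k\to0$ and $w_k/t_k\to\infty$. So, if $a_1$ is large, then for all $k\ge a_1$,
\begin{equation}\label{e:q}
k_0\le q(k)<k,\qquad q(k+1)-q(k)\in\{0,1\},\qquad k-q(k)\le C\log j_k .
\end{equation}

The $n$-th \emph{row} is a finite sequence of cubes
$$
Q_m=(\xi_{m-1},2t_{q(a_n)},0,\dots,0)+[0,\xi_m-\xi_{m-1}]^d,\qquad 0=\xi_0<\xi_1<\cdots .
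$$
Each cube has a \emph{type} $k$, and a cube of type $k$ has side $t_{q(k)}$. For $k=a_n,a_n+1,\dots$ in turn, we lay down $n_k$ cubes of type $k$. The sides are non-increasing powers of $4$, so a cube of type $k$ is a $q(k)$-cell. Since $\sum_kn_kt_{q(k)}=\infty$, we reach $\xi_m=1$ for some $m$, and the row stops there. We choose the $a_n$ so that $q(a_{n+1})>q(a_n)$. The $n$-th row lies in $\{2t_{q(a_n)}\le x_2\le3t_{q(a_n)}\}$, so different rows are disjoint.

Let $Q$ be a cube of type $k$ in a row, and let $q=q(k)$. Put
$$N_Q:=Q\cap(N_q\cup\dots\cup N_k).$$
For $q\le i\le k$, call an $i$-cell $S\subset Q$ \emph{free} if $S^*$ is disjoint from $N_q\cup\dots\cup N_i$. We attach the following open boxes to $Q$.
\begin{itemize}
\item The \emph{pipes} of level $i$, for $q\le i\le k$, are the sets $I^{\rho_i}\cap\inte Q$, where $I\subset Q$ is an $i$-edge.
\item The \emph{gates} are the cubes $\{|x-p|_\infty<2\rho_k\}$, where $p$ is the center of a free $(k-1)$-cell in $Q$.
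\item The \emph{connector} is the cube $\{|x-z|_\infty<\rho_q\}$, where $z$ is the midpoint of a chosen edge of $Q$ that is parallel to the first axis and lies in $\{x_d=0\}$. It is contained in $N_q$ and meets no other cube of any row.
\end{itemize}
For the cubes $Q_m$ of the $n$-th row, put
$$H_n:=\inte\Big(\bigcup_mQ_m\Big)\setminus\bigcup_mN_{Q_m}.$$
Let $\Omega=(-2,2)^{d-1}\times(-1,0)$, and let $o$ be its center. We define $D$ as the union of $\Omega$, all the sets $H_n$, and all pipes, gates and connectors. This is a bounded open set. Its parts $H_n$ are separated from the pipes by the walls of the pipes, which have been removed only inside the gates.

Let $S\subset Q$ be a free $i$-cell with $i>q$, and let $U_S$ be the smallest box containing $S^*\cup\widehat S^*$. Lemma \ref{L:hull}, applied to $\widehat S$ and $U=S^*$, shows that
\begin{equation}\label{e:free}
\widehat S\hbox{ is free}\qquad\hbox{and}\qquad U_S\cap(N_q\cup\dots\cup N_{i-1})=\emptyset .
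\end{equation}

Next let $p$ be the center of a gate of $Q$. Then $p\in t_k\Z^d$, and the cube $\{|x-p|_\infty<t_k\}$ misses $N_q\cup\dots\cup N_{k-1}$. So each $k$-cell $S$ with vertex $p$ is free, and the open cube
$$S^\circ:=\{x\in S:\dist(x,\partial S)>\rho_k\}$$
lies in $H_n$. It meets the gate in a cube of side $\rho_k$.

\begin{lem}\label{L:B1}
$D$ is a $\vp$-John domain.
\end{lem}

\begin{proof}
For each $x\in D$ we give a chain of convex sets as in Lemma \ref{L:conv}, ending with $\Omega$ and the ball $B(o,1/2)$. For $x\in\Omega$ the chain consists of $\Omega$ alone.

Let $x$ lie in a pipe of level $i$ of a cube $Q$ of type $k$, and let $q=q(k)$. If $i>q$, at most $4d$ further $i$-edges in $Q$ lead to an end of an $(i-1)$-edge in $Q$. Repeat this until level $q$ is reached, and then follow at most $d+1$ edges of $Q$ to the edge that carries the connector. The chain consists of the corresponding pipes, the connector and $\Omega$. A pipe of level $l$ in this chain shares a cube of side $\rho_l$ with its successor, and the sum of the diameters up to this pipe is at most $Ct_l$. The connector shares a cube of side $\rho_q$ with $\Omega$. So Lemma \ref{L:conv} applies. It applies in the same way to points of a connector. It also applies to points of a gate, since a gate shares a cube of side $\rho_k$ with a pipe of level $k$.

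Finally let $x\in H_n\cap Q$, and let $S\subset Q$ be a $k$-cell containing $x$. By Lemma \ref{L:hull} with $U=\{x\}$, the cell $S$ is free and the convex hull of $\{x\}\cup S^*$ misses $N_Q$. Apart from $x$, this convex hull lies in $\inte Q$. So it is contained in $H_n$, and we take it as the first set of the chain.

By \eqref{e:free}, the center $p$ of $\widehat S$ carries a gate. Change one coordinate at a time, moving towards $p$. This gives $k$-cells $S=S_0,S_1,\dots,S_r$ in $\widehat S$, with $r\le d$, such that consecutive cells share a face and $p$ is a vertex of $S_r$. The convex hull of $S_{l-1}^*\cup S_l^*$ is a box contained in $U_S$. Its points have $d-1\ge2$ coordinates farther than $t_k/4$ from $t_k\Z$, so it misses $N_k$. By \eqref{e:free}, it lies in $H_n$. Continue the chain with these $r$ boxes, the cube $S_r^\circ$ and the gate, and then proceed as before. We have added at most $d+3$ sets of diameter at most $Ct_k$, each of which shares a cube of side $\rho_k$ with its successor. So Lemma \ref{L:conv} applies again.
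\end{proof}

\begin{proof}[Proof of Proposition \ref{P:B}]
We check the assumptions of Proposition \ref{P:fail}.

\smallskip
\noindent(i) \emph{The channels.} Let $p$ be the center of a gate in a cube $Q$ of type $k$. Inside $\{|x-p|_\infty\le t_k/2\}$, the set $N_Q$ consists only of the closed boxes around the $2d$ $k$-edges at $p$. In each of the corresponding pipes, let $T$ be the part where the axial coordinate, measured from $p$, lies in $(2\rho_k,t_k/2)$. The lateral boundary of $T$ lies in $N_Q$ and meets no pipe, gate or connector. So $T$ is a neck. Its inner point is at distance $3\rho_k$ from $p$, and
$$L_T=\frac{t_k}{4\rho_k}-1\ge\frac{j_k}{32}.$$

Let $P_n$ be the union of $H_n$ and the sets $D\cap\{|x-p|_\infty<t_k/4+\rho_k\}$, taken over the finitely many gates of the $n$-th row. Apart from $H_n$ and these gates, each of the open sets that make up $D$ is disjoint from $H_n$. So a point $x\in D\cap\partial P_n$ is not in $\overline H_n$. It must therefore satisfy $|x-p|_\infty=t_k/4+\rho_k$ for one of the gates, and hence it lies in a middle section. Thus conditions (i) and (ii) of Definition \ref{D:ch} hold.

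Write the last cube of the row as $z+[0,h]^d$, and put $\zeta=z+h(1,\frac13,\dots,\frac13)$. Whenever $t_i\le h$, each of the last $d-1$ coordinates of $\zeta$ is at distance $t_i/3$ from $t_i\Z$, so $\zeta\notin N_i$. This gives condition (iii). Hence $P_n$ is a channel with end point in $\{x_1=1\}$, and $\ell_n\ge j_{a_n}/32\to\infty$.

\smallskip
\noindent(ii) \emph{The choice of $\beta$.} We shall use Lemma \ref{L:half} in two situations.
\begin{itemize}
\item $(U,U_1,U_2)=(U_S,S^*,\widehat S^*)$ and $F=\widehat S\cap(N_i\cup\dots\cup N_k)$, where $S$ is a free $i$-cell in a cube of type $k$, and $i>q(k)$.
\item $(U,U_1,U_2)=(\inte(Q_{m-1}\cup Q_m),Q_m^*,Q_{m-1}^*)$ and $F=N_{Q_{m-1}}\cup N_{Q_m}$, where $Q_{m-1}$ and $Q_m$ are consecutive cubes of a row.
\end{itemize}
In both situations $U\setminus F=U\cap H_n$; in the first this follows from \eqref{e:free}. By \eqref{e:q}, the triples fall into a finite list of similarity classes that depends only on $d$. Since $t_{q(k)}\le\beta w_k$, Lemma \ref{L:cap} gives
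$$\Ncap(F)\le C\beta^2(\diam U)^{d-2},$$
with $C$ independent of $\beta$. So Lemma \ref{L:half} applies in all these cases, with a common constant $c_0<1$, once $\beta$ is small.

\smallskip
\noindent(iii) \emph{Proof of \eqref{e:prop}.} Let $u$ be positive and harmonic in $D$. Let $T$ be a neck at a gate with center $p$, in a cube $Q_m$ of type $k$ of the $n$-th row. Let $S$ be a $k$-cell with vertex $p$. Go from $p_T$ to $p$, then to the center of the intersection of the gate with $S^\circ$, and then straight to any point of $S^*$. This path has quasihyperbolic length at most $C\log j_k$. Hence
$$u\ge\exp(-C\log j_k)\,u(p_T)\qquad\hbox{on }S^*.$$

By \eqref{e:free}, all ancestors of $S$ in $Q_m$ are free. Apply Lemma \ref{L:half} $k-q(k)$ times in the first situation, to pass from $S^*$ to $Q_m^*$. Then apply it $m-1$ times in the second situation, to pass from $Q_m^*$ to $Q_1^*$. By \eqref{e:q} and \eqref{e:seq},
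$$k-q(k)\le C\log j_k,\qquad m\le\sum_{i\le k}n_i\le C\theta j_k .$$
It follows that
$$
u\ge\exp(-C\log j_k-C\theta j_k)\,u(p_T)\qquad\hbox{on half of }Q_1^* .
$$
The cube $Q_1$ lies in $\{x_1\le1/2\}$. Choose $\theta$ small and then $a_1$ large, so that $C\log j_k+C\theta j_k\le j_k/64$ for all $k\ge a_1$. Then \eqref{e:prop} holds, and the BHP fails in $D$.

\smallskip
\noindent(iv) \emph{The eigenvalue bound.} Let $Q=Q_1$ be the first cube of the $n$-th row, and let $h=t_{q(a_n)}$ be its side. Let $f$ be the equilibrium potential of $N_Q$. By Lemma \ref{L:cap},
$$\int|\nabla f|^2\le C\beta^2h^{d-2},\qquad\int_Qf\le C\beta^2h^d .$$
Take $\chi\in C_c^\infty(\inte Q)$ with $0\le\chi\le1$, $\chi=1$ on $Q^*$ and $|\nabla\chi|\le C/h$. The function $\chi(1-f)$ belongs to $H_0^1(\inte Q\setminus N_Q)$. Its Dirichlet integral is at most $Ch^{d-2}$. If $\beta$ is small, the integral of its square is at least $ch^d$. We fix $\beta$ so that both this and (ii) hold. Then $\lambda_1(P_n)\le Cw_{a_n}^{-2}$.

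If $d\ge4$ and $\vp(t)=t^{d/(d-2)}$, then $j_kw_k^2=t_k^2j_k^{d-2}=1$. So $\lambda_1(P_n)\le C\ell_n$, and $D$ is not IU. Together with Lemma \ref{L:B1}, this proves the proposition.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
By Corollary \ref{C:suff} and Theorem \ref{T3}, (c) implies (a). Clearly (a) implies (b).

Suppose that (c) fails. Then the index $s$ of $\vp$ is at least $s_d$. If $s>s_d$, then every $s_d$-John domain is $\vp$-John, and (c) fails for the gauge $t^{s_d}$ as well. So we may assume that $s=s_d$. For $d=2$, Proposition \ref{P:A} shows that (b) fails. For $d\ge3$ we have $(s_d-1)(d-3)=2(d-3)/(d-1)<2$, and Proposition \ref{P:B} shows that (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) is Proposition \ref{P:A} with $\vp(t)=t^2$. In part (ii), sufficiency follows from Corollary \ref{C:suff} and Theorem \ref{T3}. If $\int_0^1J(t)\,dt=\infty$, then the index of $\vp$ is at least $2$, and Proposition \ref{P:A} gives a counterexample.
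\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
An $s$-John domain is $s'$-John for all $s'>s$. So the negative statements follow from Proposition \ref{P:A} with $\vp(t)=t^3$ and, for $d\ge4$, from Proposition \ref{P:B} with $\vp(t)=t^{d/(d-2)}$. The latter applies because $d/(d-2)>s_d$ and $2(d-3)/(d-2)<2$.

For the positive statement we use a theorem of Aikawa \cite{Ai4}; see also \cite[Theorem 1.5]{ABM}. For $\eta\in(0,1)$, the \emph{capacitary width} $w_\eta(U)$ of an open set $U$ is the infimum of those $r>0$ for which
$$\rcap(\overline B(x,r)\setminus U,B(x,2r))\ge\eta\rcap(\overline B(x,r),B(x,2r))\qquad\hbox{for all }x\in U.$$
Let $g$ be the Green function of a bounded domain $D$ with pole $o$. Aikawa's theorem states that $D$ is IU if
\begin{equation}\label{e:Ai}
\int_0^\tau w_\eta(\{x\in D:g(x)<t\})^2\,\frac{dt}t<\infty\qquad\hbox{for some }\tau>0 .
\end{equation}

Let $D$ be $s$-John with $s<\min\{3,d/(d-2)\}$. We may assume that $s>1$. By the Harnack inequality, $g\ge e^{-CR}$ on $D_{R+1}$ for $R\ge R_0$. Lemma \ref{L:width} and \eqref{e:eps} therefore give, for large $R$,
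$$
w_\eta(\{g<e^{-CR}\})\le14\,\ee_D(R)\kappa_d(R)\le CR^{-1/(s-1)}\kappa_d(R).
$$
By the assumption on $s$, the right-hand side is square integrable at infinity. So \eqref{e:Ai} holds, and $D$ is IU.
\end{proof}

\end{document}
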